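\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Green Function Retrieval from One Source in Closed and Localized Media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the coda of a single unknown source gives the exact Green function of the sample between two receivers, provided that one receiver is damped and its record is whitened before correlation. No ensemble average, diffusion approximation or Gaussian statistics is used. The result holds in closed bodies and in Anderson-localized media of any dimension. We bound the error for finite, noisy records and deduce perfect one-channel time reversal.
\end{abstract}

\maketitle

A wave that has been scattered many times looks like noise, yet it still carries the response of the medium. When it is time-reversed, it refocuses on its source \cite{derode}. When it is correlated between two receivers, it reveals the Green function between them, as observed with ultrasound \cite{weaver} and with the seismic coda \cite{campillo}. The case of a single source matters in practice, since often only one event or one transducer is available.

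Van Tiggelen \cite{vt} treated this case in the diffusion approximation, with Gaussian field statistics. He found that the mean correlation is proportional to the time derivative of the symmetrized, \emph{ensemble-averaged} Green function. The relative fluctuations are of order $(\Omega_{\rm th}/B)^{1/2}$, where $\Omega_{\rm th}$ is the Thouless frequency and $B$ the bandwidth. One-dimensional and localized media were left out. Later work refined the fluctuations \cite{larose} and found non-Gaussian terms that do not average out \cite{rosny}. Exact identities for a \emph{given sample} require sources throughout the medium or around it \cite{wapenaar,garnier}, or else a layered geometry \cite{claerbout}. In a closed cavity, one source gives the Green function convolved with the response at the source position, which is usually unknown \cite{draeger}.

In this Letter we remove both the average and the fluctuations, for all media that do not radiate to infinity. The price is that one of the two receivers must absorb energy. Several ingredients are known. The effect of absorbing probes on correlations was studied in Ref.~\cite{davy}, and deconvolution of correlations from many sources in Ref.~\cite{mdd}. Veseli\'c \cite{veselic} showed that the complex frequencies of a finite system with one damper determine its undamped frequencies and their couplings to the damper. Our variational principle comes from the boundary control method \cite{bc}, which uses controlled sources. Our spectral arguments come from the theory of dissipative operators \cite{gk}. What is new, to our knowledge, is an explicit passive formula that needs only one unknown source and two point receivers, its validity in infinite localized media, and its error bounds.

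We consider a scalar wave $u$ on the lattice $\mathbb Z^d$, or on a finite box with clamped walls, which we call a closed body. It obeys
\begin{equation}
\ddot u+Hu+\gamma\,\dot u(p,t)\,\delta_p=f,\qquad H=-\Delta+V,
\end{equation}
with a bounded $V\ge0$. The only loss is the dashpot $\gamma>0$ of the receiver at $p$. The medium is initially at rest. The source $f$ is real, square summable in space and integrable in time, impulses being allowed. It acts during a finite interval that ends at $t=0$. We call it \emph{audible} if, for $\gamma=0$, it sets $p$ in motion at some time. The records are the velocities $y(t)=\dot u(p,t)$ and $w(t)=\dot u(x,t)$ for $t\ge0$. We seek $G(x,x';t)$, the velocity at $x$ after a unit impulse at $x'$. This is the time derivative of the usual Green function, and it is real and symmetric in $x,x'$.

After the source has stopped, the state $\Psi=(\sqrt H u,\dot u)$ evolves as $\Psi(t)=U_t\Psi_0$, with
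\begin{equation}
U_t=e^{-itA},\qquad A=L-i\gamma|b\rangle\langle b|,\qquad
L=\begin{pmatrix}0&i\sqrt H\\-i\sqrt H&0\end{pmatrix}.
\end{equation}
Here $b_x=(0,\delta_x)$ and $b=b_p$. Thus $y(t)=\langle b,U_t\Psi_0\rangle$ and $G(x,x';t)=\langle b_x,U_tb_{x'}\rangle$. Differentiation gives the energy balance
\begin{equation}\label{balance}
\|\psi\|^2-\|U_t\psi\|^2=2\gamma\int_0^t|\langle b,U_s\psi\rangle|^2\,ds ,
\end{equation}
and the same holds for $U_t^*$. So $U_t$ is a contraction, and $2\gamma\int_0^\infty |G(x,p;t)|^2dt\le1$ for every $x$.

Our assumption on the sample is:

\smallskip
(S) \emph{$H$ has no absolutely continuous spectrum, and $\delta_p$ is a cyclic vector for $H$.}
\smallskip

\noindent Since $H$ has no kernel, $b$ is then cyclic for $L$, and its spectral measure is singular. If the $V(x)$ are independent with absolutely continuous laws, the cyclic subspace of $\delta_p$ almost surely contains the singular subspace of $H$ \cite{jl}. For such disorder, (S) therefore holds almost surely in every closed body, however diffusive. For identically distributed $V(x)$ with a bounded density, it also holds in $d=1$ and at strong disorder in any dimension, where the spectrum is pure point \cite{aw}. A recent preprint \cite{openai} establishes pure point spectrum in $d=2$ for uniformly distributed $V$ of any strength, which adds all these media to the list.

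We begin with a Ward identity. Let $g(z)=\langle b,(L-z)^{-1}b\rangle$. For ${\rm Im}\,z>0$, the Laplace transform $\int_0^\infty e^{izt}G(p,p;t)dt$ equals $-ig_\gamma$, with $g_\gamma=g/(1-i\gamma g)$. This function is bounded, has positive imaginary part and behaves as $-1/z$ at infinity. Hence $\int{\rm Im}\,g_\gamma\,d\omega=\pi$ along the real axis. Since ${\rm Im}\,g_\gamma=\gamma|g_\gamma|^2+{\rm Im}\,g/|1-i\gamma g|^2$, Plancherel's theorem gives
\begin{equation}\label{escape}
1-2\gamma\int_0^\infty G(p,p;t)^2\,dt=\frac1\pi\int\frac{{\rm Im}\,g(\omega+i0)}{|1-i\gamma g(\omega+i0)|^2}\,d\omega .
\end{equation}
The right side is the fraction of the energy that escapes the damper. It vanishes exactly when the spectral measure of $\delta_p$ is singular.

Under (S) we thus have $U_tb\to0$. The states that decay to zero form a closed subspace, which is invariant under $A$ and contains $b$. It is then invariant under $L$, so it is the whole space. Therefore
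\begin{equation}\label{ward}
\|\psi\|^2=2\gamma\int_0^\infty|\langle b,U_t\psi\rangle|^2\,dt\qquad\hbox{for all }\psi .
\end{equation}
Polarizing with $b_{x'}$ and $U_\tau b_x$, and using reciprocity, we obtain for $\tau\ge0$
\begin{equation}\label{plain}
2\gamma\int_0^\infty G(x,p;t+\tau)\,G(x',p;t)\,dt=G(x,x';\tau).
\end{equation}

Equation~(\ref{plain}) has the form of the central formula of Ref.~\cite{vt}, with no average. It is not yet a passive method, because the source has to be an impulse located at the damper. We now let the source be arbitrary and use Eq.~(\ref{ward}) to correct for it. For $c\in L^2(0,T)$, correlate both records with $c$,
\begin{equation}
y_c(\tau)=\int_0^Tc(t)\,y(t+\tau)\,dt,\qquad w_c(\tau)=\int_0^Tc(t)\,w(t+\tau)\,dt .
\end{equation}
We choose the $c$ that minimizes
\begin{equation}\label{J}
J(c)=1-2\,{\rm Re}\,y_c(0)+\int_0^{T'}\big(2\gamma|y_c|^2+\mu|w_c|^2\big)\,d\tau+\alpha\|c\|^2 ,
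\end{equation}
where $\alpha>0$ and $\mu\ge0$. Let $C_y$ be the operator with kernel $\int_0^{T'}y(t+\tau)y(t'+\tau)\,d\tau$, and define $C_w$ in the same way. The minimizer and the minimum are
\begin{equation}\label{c}
c=(2\gamma C_y+\mu C_w+\alpha)^{-1}y,\qquad J_*=1-y_c(0).
\end{equation}
So $c$ is the record at $p$, whitened by the autocorrelation of the coda. For large $\alpha$, $\alpha w_c$ tends to the ordinary correlation of Ref.~\cite{vt}. Our central result concerns the opposite limit.

\medskip\noindent
\textbf{Theorem 1.} \emph{Take any $T>0$, $T'=\infty$ and $\mu=0$. Under} (S), \emph{for all $\tau\ge0$,}
\begin{equation}\label{main}
\sum_x|w_c(\tau)-G(x,p;\tau)|^2\le J_* ,
\end{equation}
\emph{where the sum runs over all positions of the second receiver. For any audible source and Lebesgue-almost every $\gamma$, we have $J_*\to0$ as $\alpha\to0$.}

\emph{Conversely, suppose that the spectral measure of $\delta_p$ has an absolutely continuous part. Then for no source and no $\gamma$ does $y_c$ converge to $G(p,p;\cdot)$ both at $\tau=0$ and in $L^2(0,\infty)$.}
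\medskip

The error bound $J_*$ is computed from the data. The mechanism is that the decay rate of each mode measures its weight at $p$, which is the normalization that an undamped record does not supply. To prove the theorem we first show that the damped modes are complete.

\medskip\noindent
\textbf{Lemma 1.} \emph{Assume} (S). \emph{For almost every $\gamma$, the zeros $z_k=\omega_k-i\Gamma_k$ of $1-i\gamma g$ in the lower half plane are simple and satisfy $\sum_k\Gamma_k=\gamma$. The eigenvectors $\chi_k=(L-z_k)^{-1}b$ of $A$ span a dense subspace. For an audible source and almost every $\gamma$, all the amplitudes}
\begin{equation}
a_k=\langle\tilde\chi_k,\Psi_0\rangle,\qquad \tilde\chi_k=(L-\bar z_k)^{-1}b,
\end{equation}
\emph{are nonzero.}
\medskip

\emph{Proof.} One checks directly that $A\chi_k=z_k\chi_k$ and $A^*\tilde\chi_k=\bar z_k\tilde\chi_k$. The resolvent identity gives $\langle\tilde\chi_k,\chi_j\rangle=g'(z_k)\delta_{kj}$. A multiple zero requires $1/\gamma=ig(z)$ at a zero of $g'$, which excludes only countably many $\gamma$.

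The function $\Theta_\gamma=(1+i\gamma g)/(1-i\gamma g)$ is bounded by one in the upper half plane. It is inner, because $g$ is real almost everywhere on the axis. Moreover
\[
\Theta_\gamma=\frac{\Theta_1-\rho}{1-\rho\,\Theta_1},\qquad \rho=\frac{\gamma-1}{\gamma+1}.
\]
Frostman's theorem \cite{garnett} states that such a shift of a nonconstant inner function is a Blaschke product, except for $\rho$ in a set of zero logarithmic capacity. That set meets $(-1,1)$ in a Lebesgue null set. For almost every $\gamma$ we thus have $\Theta_\gamma=\prod_k(z-\bar z_k)/(z-z_k)$. Comparing the terms in $1/z$ at infinity gives $\sum_k\Gamma_k=\gamma$.

Let $P_K$ be the orthogonal projector on the span of $\chi_1,\dots,\chi_K$. The imaginary part of the trace of $A$ on this span gives $\gamma\|P_Kb\|^2=\sum_{k\le K}\Gamma_k$, which tends to $\gamma$. The closed span of all the $\chi_k$ therefore contains $b$. It is invariant under $A$, hence under $L$, so it is the whole space.

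Finally, Duhamel's formula gives $a_k=S(z_k)$, with
\begin{equation}\label{S}
S(z)=\int e^{izt}\,\big\langle b,(L-z)^{-1}(0,f(t))\big\rangle\,dt .
\end{equation}
This function does not depend on $\gamma$ and is analytic outside $[-\|L\|,\|L\|]$. In the upper half plane it is $i$ times the Laplace transform of the undamped motion of $p$. For an audible source it therefore has only countably many zeros in the lower half plane. Each zero excludes at most one $\gamma$. $\square$

\medskip
\emph{Proof of Theorem 1.} Put $\psi_c=\int_0^Tc(t)U_t\Psi_0\,dt$, so that $y_c(\tau)=\langle b,U_\tau\psi_c\rangle$ and $w_c(\tau)=\langle b_x,U_\tau\psi_c\rangle$. By Eq.~(\ref{ward}),
\begin{equation}\label{Jnorm}
J(c)=\|\psi_c-b\|^2+\alpha\|c\|^2 .
\end{equation}
The left side of Eq.~(\ref{main}) is at most $\|U_\tau(\psi_c-b)\|^2$, which proves the inequality.

To obtain $J_*\to0$ it suffices to show that the closure $\mathcal S$ of the set of all $\psi_c$ is the whole space. Since $U_t$ is analytic in $t$, $\mathcal S$ is the closed span of all $U_t\Psi_0$ with $t\ge0$. It is thus invariant under $U_t$, and under $(A-\bar z_j)^{-1}=i\int_0^\infty e^{i\bar z_jt}U_t\,dt$. Fix $k$ and consider
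\[
\Pi_n=\prod_{j\le n,\ j\ne k}(A-z_j)(A-\bar z_j)^{-1}.
\]
Each factor is a contraction, because
\[
\|(A-z_j)\psi\|^2-\|(A-\bar z_j)\psi\|^2=-4\gamma\Gamma_j|\langle b,\psi\rangle|^2\le0 .
\]
For $j\ne k$, the vector $\Pi_n\chi_j$ vanishes once $n\ge j$. Also $\Pi_n\chi_k\to\beta_k\chi_k$, where $\beta_k=\prod_{j\ne k}(z_k-z_j)/(z_k-\bar z_j)$ is nonzero since $\sum_j\Gamma_j<\infty$. By completeness, $\Pi_n$ converges strongly to $\beta_k|\chi_k\rangle\langle\tilde\chi_k|/g'(z_k)$. Applying this to $\Psi_0$ and using $a_k\neq0$, we find $\chi_k\in\mathcal S$. This holds for every $k$, so $\mathcal S$ is the whole space.

For the converse, suppose that $y_c(0)\to G(p,p;0)=1$. Then $J_*(\alpha)\to0$. Since $J_*(\alpha/2)\le J_*(\alpha)-\alpha\|c\|^2/2$, we also have $\alpha\|c\|^2\to0$. Equation~(\ref{J}) then gives $2\gamma\|y_c\|^2\to1$. Convergence in $L^2$ would make the left side of Eq.~(\ref{escape}) vanish, contrary to the hypothesis. $\square$

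\medskip
We now turn to records of finite length with noise. This is not a small correction. The narrowest modes outlive any reasonable recording, so Eq.~(\ref{ward}) cannot simply be truncated. We shall see that there is no need to wait for these modes to decay.

From here on we take $T'=T\ge2$, $\alpha\le1$ and $\mu=\epsilon$, with $0<\epsilon\le\min(1/2,\sqrt\gamma)$. We normalize $\|\Psi_0\|\le1$. The records may contain arbitrary errors of size at most $\sigma$ on $[0,2T]$, and $J$, $c$, $y_c$, $w_c$ are computed from the noisy records. Let $E$ be the largest value of $|y_c(\tau)-G(p,p;\tau)|$ and $|w_c(\tau)-G(x,p;\tau)|$ for $0\le\tau\le T/2$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $L$ be any Hermitian $N\times N$ matrix, and let $b,b_x$ be unit vectors. List the eigenvalues $z_j=\omega_j-i\Gamma_j$ of $A$ with multiplicity. Suppose that $\Gamma_j\ge\delta>0$ for $j\le K$, and that $\sum_{j>K}\Gamma_j\le\epsilon^2/2$. Let $0<\kappa\le\min(\epsilon^2/2N,\ \delta/2K)$, and assume}
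\begin{equation}\label{cond}
T\ge C_0\,\kappa^{-1}\log(T/\alpha),\qquad \sigma\le\epsilon\sqrt\alpha/T .
\end{equation}
\emph{Then}
\begin{equation}\label{two}
E^2\le C(J_*+C\epsilon),\qquad J_*\le C(\epsilon+\alpha M^2),\qquad
M=\frac1{\sqrt\delta}\sum_{k\le K}\frac1{|a_k\,g'(z_k)|}.
\end{equation}
\emph{The constants $C_0$ and $C$ depend only on $\gamma$ and on a bound for $\|L\|$.}
\medskip

\emph{Proof.} For large $C_0$, Eq.~(\ref{cond}) implies
\begin{equation}\label{small}
\theta\equiv\kappa^{-1/2}e^{-\kappa T/2}\le\epsilon\sqrt\alpha/T,\qquad (1+\|A\|T)^Ke^{-\delta T/2}\le\epsilon .
\end{equation}
We introduce a filter that removes the narrow modes. It is used only in the proof:
\[
F(z)=\prod_{j>K}\frac{z-z_j}{z-\bar z_j-2i\kappa}=1-\int_0^\infty m(t)\,e^{-izt}\,dt .
\]
We have $|F|=1$ on the line ${\rm Im}\,z=\kappa$, and $|F|\le1$ below it. On that line $|1-F|^2=2\,{\rm Re}(1-F)$. Plancherel's theorem and the expansion of $F$ at infinity then give
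\[
\int_0^\infty e^{2\kappa t}|m|^2dt=m(0)=2\sum_{j>K}(\Gamma_j+\kappa)\le2\epsilon^2 .
\]
In particular $\|m\|\le\sqrt2\,\epsilon$ and $\int_{T/2}^\infty|m|\,dt\le\theta$. Applying $F(A)=1-\int m(t)U_t\,dt$ to a state changes each of its signals $h$ into $h(\tau)-\int m(t)h(\tau+t)\,dt$. This map is a contraction on $L^2(0,\infty)$.

Bring $A$ to upper triangular form by a unitary transformation, with $z_1,\dots,z_K$ first. Let $\mathcal V$ be the span of the first $K$ basis vectors. By the Cayley--Hamilton theorem, $F(A)$ maps into $\mathcal V$. On $\mathcal V$, the Dyson series in the off-diagonal part of $A$ has at most $K$ terms \cite{vanloan}. This gives $\|U_t|_{\mathcal V}\|\le e^{-\delta t}(1+2\|A\|t)^K$, so that $\|U_{T/2}|_{\mathcal V}\|\le\epsilon$.

We first bound $E$. For the minimizer $c$, put
\[
\phi=F(A)\psi_c,\qquad Y=\sqrt{2\gamma}\,\|y_c\|,\qquad W=\|w_c\|,\qquad Z=\sqrt\alpha\,\|c\|,
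\]
with norms in $L^2(0,T)$. Note that $\|\psi_c\|\le\sqrt T\|c\|$. The noise changes $y_c$ and $w_c$ by at most $\epsilon Z/\sqrt T$ at each lag. For $\tau\le T/2$, the lags beyond $T$ contribute at most $\theta\|\psi_c\|\le\epsilon Z/\sqrt T$ to the signals of $\phi$. Hence, for $0\le\tau\le T/2$,
\begin{equation}\label{point}
|y_c(\tau)-\langle b,U_\tau\phi\rangle|\le C\epsilon(Y+Z),\qquad
|w_c(\tau)-\langle b_x,U_\tau\phi\rangle|\le C\epsilon(W+Z).
\end{equation}
Since $\phi\in\mathcal V$, Eq.~(\ref{balance}) and the contraction property give
\begin{equation}\label{norm}
(1-\epsilon^2)\|\phi\|^2\le2\gamma\int_0^{T/2}|\langle b,U_\tau\phi\rangle|^2d\tau\le(Y+C\epsilon Z)^2 .
\end{equation}
It follows that $|y_c(0)|\le C(Y+Z)$. Now
\[
J_*=1-2\,{\rm Re}\,y_c(0)+Y^2+\epsilon W^2+Z^2\le J(0)=1,
\]
so $Y$ and $Z$ are bounded by a constant. Inserting Eqs.~(\ref{point}) and (\ref{norm}) in this expression, we obtain
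\[
J_*\ge\|\phi-b\|^2+\epsilon W^2-C\epsilon .
\]
By Eq.~(\ref{point}), $E\le\|\phi-b\|+C\epsilon(W+1)$. These two inequalities prove the first bound in Eq.~(\ref{two}).

For the second bound we construct a trial function. We may assume $M<\infty$, so that $z_1,\dots,z_K$ are simple. Set
\[
\mathcal B(z)=\prod_{k\le K}\frac{z-z_k}{z-\bar z_k},\qquad
q(z)=\sum_{k\le K}\frac{\mathcal B(z)}{i\gamma\,a_k\,\mathcal B'(z_k)\,(z-z_k)} .
\]
Then $q(z_k)a_k=1/(i\gamma)=\langle\tilde\chi_k,b\rangle$. The vector $F(A)[q(A)\Psi_0-b]$ lies in $\mathcal V$ and is orthogonal to $\tilde\chi_1,\dots,\tilde\chi_K$, so it vanishes. Thus
\[
F(A)\,q(A)\Psi_0=F(A)\,b .
\]

Next we estimate the cost. The determinant formula for a rank-one perturbation gives
\[
\frac{1-i\gamma g}{1+i\gamma g}=\prod_{j=1}^N\frac{z-z_j}{z-\bar z_j}.
\]
Differentiating at $z_k$ yields $|\mathcal B'(z_k)|\ge\gamma|g'(z_k)|/2$. On the line ${\rm Im}\,z=\kappa$ we have $|\mathcal B|\le[(2K+1)/(2K-1)]^K\le3$. Write $F(z)q(z)=\int_0^\infty c_0(t)e^{-izt}dt$. Plancherel's theorem on that line gives $\|e^{\kappa t}c_0\|\le CM$.

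Let $c_1$ be the restriction of $c_0$ to $[0,T]$, and put $Z_1=\sqrt\alpha\,M$. Then $\alpha\|c_1\|^2\le CZ_1^2$ and
\[
\|\psi_{c_1}-F(A)b\|\le\int_T^\infty|c_0|\,dt\le C\theta M\le C\epsilon Z_1/T .
\]
The two signals of $F(A)b$ are the filtered versions of $G(p,p;\cdot)$ and $G(x,p;\cdot)$. Their $L^2$ norms are therefore at most $(2\gamma)^{-1/2}$. Also $|\langle b,F(A)b\rangle-1|\le\|m\|(2\gamma)^{-1/2}\le C\epsilon$. Including the noise, we find
\[
J(c_1)\le1-2[1-C\epsilon(1+Z_1)]+(1+C\epsilon Z_1)^2+C\epsilon(1+Z_1)^2+CZ_1^2\le C(\epsilon+Z_1^2).
\]
This proves the second bound. $\square$

\medskip
To apply Lemma 2 in an infinite medium we need localization in a dynamical form:

\smallskip
(L) \emph{There are $n$ and $\xi$ such that, for $\gamma=0$, the wave launched by an impulse at any given site satisfies $\sum_{|x'|>R}(u^2+\dot u^2)\le C(1+|t|)^{2n}e^{-2R/\xi}$ for all $R$ and $t$.}
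\smallskip

\noindent Here $C$ may depend on the sample and on the site. For identically distributed $V(x)$ with a bounded density, in $d=1$ or at strong disorder, the mean of $\sup_{|\varphi|\le1}|\varphi(H)(x,x')|$ decays exponentially with $|x-x'|$ \cite{aw}. Taking $\varphi(H)=\cos t\sqrt H$ and $\varphi(H)=\sin(t\sqrt H)/(t\sqrt H)$ shows that (L) then holds almost surely.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let the noise satisfy $\sigma\le\epsilon\sqrt\alpha/2T$.}

(a) \emph{Consider any closed body with $N/2$ sites, and fix $0<\gamma_1<\gamma_2$ and $\vartheta>0$. Let $a$ be the smallest $|a_k|$ among the modes with $\Gamma_k\ge\epsilon^2/2N$. For all $\gamma\in[\gamma_1,\gamma_2]$ outside a set of measure $C\vartheta$, we have $E\le C\sqrt\epsilon$ provided that}
\begin{equation}
\alpha\le\epsilon^3\vartheta^2a^2N^{-5},\qquad T\ge CN^2\epsilon^{-2}\log(T/\alpha).
\end{equation}
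\emph{Here $C$ depends only on $\gamma_1$, $\gamma_2$ and $\|H\|$.}

(b) \emph{Assume} (S) \emph{and} (L). \emph{For almost every $\gamma$ there are $K$ and $C_\epsilon$, independent of the source, with the following property. If $a=\min_{k\le K}|a_k|$, then $E\le C\sqrt\epsilon$ provided that}
\begin{equation}\label{condb}
\alpha\le a^2/C_\epsilon,\qquad T\ge C_\epsilon\log^{d+1}(1/\alpha).
\end{equation}

(c) \emph{In case} (b), \emph{let a fixed nonzero pulse be emitted from a site at distance $r$ from $p$. For almost every $\gamma$, we have $a\ge\exp(-C_\epsilon' r\log r)$ for all such sites once $r$ is large. A recording time of order $(r\log r)^{d+1}$ therefore suffices.}
\medskip

\emph{Proof.} (a) The nonreal eigenvalues lie on the curve ${\rm Re}\,g=0$, within the disc $|z|\le\|L\|+\gamma_2$. This curve is algebraic of degree at most $2N$. By Crofton's formula its length in the disc is at most $CN$. Along the curve, $1/\gamma=ig(z)$ varies at the rate $|g'|$. The values of $\gamma$ for which some $|g'(z_k)|<\vartheta/N$ thus form a set of measure at most $C\vartheta$.

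For all other $\gamma$, apply Lemma 2 with $\delta=\epsilon^2/2N$ and $\kappa=\epsilon^2/4N^2$. The modes narrower than $\delta$ have total width at most $\epsilon^2/2$. Moreover $M\le\sqrt2\,N^{5/2}/(\epsilon\vartheta a)$, so that $\alpha M^2\le2\epsilon$.

(b) Let $Q$ be the orthogonal projector on the states $(\sqrt Hu,\dot u)$ with $u$ and $\dot u$ supported in $|x'|\le R$. Its rank is $N\le CR^d$. We mark with an index $R$ the finite system with matrix $L_R=QLQ$ and initial state $Q\Psi_0$. For $v=b$ or $b_x$,
\[
U_t^*v=e^{itL}v-\gamma\int_0^te^{i(t-s)L}b\,\langle b,U_s^*v\rangle\,ds .
\]
So (L) gives $\|(1-Q)U_t^*v\|\le C(1+t)^{n+1}e^{-R/\xi}$. The vector $QU_t^*v$ solves the evolution equation of the finite system, up to the forcing $iQL(1-Q)U_t^*v$. Therefore
\begin{equation}\label{trunc}
\|U_t^*v-U_{R,t}^*v\|\le C(1+t)^{n+2}e^{-R/\xi}.
\end{equation}
Choose $R=C_1\log(T/\alpha)$, with $C_1$ so large that this is at most $\alpha/T$ for $t\le2T$. The records and Green functions of the two systems then differ by at most $\alpha/T$. Since $a\le1/\Gamma_1$, Eq.~(\ref{condb}) makes $\alpha$ as small as we wish. We may thus count this difference as additional noise in Eq.~(\ref{cond}).

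Using Lemma 1, choose $K$ with $\sum_{k>K}\Gamma_k\le\epsilon^2/4$, and put $\delta=\min_{k\le K}\Gamma_k/2$. Equation~(\ref{trunc}) also holds for $\gamma=0$ and for both signs of time. Its Laplace transform shows that $(L_R-z)^{-1}b-(L-z)^{-1}b=O(\alpha)$, locally uniformly off the real axis. The $z_k$ are simple zeros. Hence, for $k\le K$, the quantities $z_k$, $g'(z_k)$ and $a_k$ change by $O(\alpha)$ when we pass to the finite system.

The widths of the finite system also add up to $\gamma$, so its other modes have total width at most $\epsilon^2/2$. Furthermore, $Ma$ is bounded independently of the source. Lemma 2 therefore applies, with $1/\kappa$ of order $N$ and with $\alpha M^2\le\epsilon$. Its condition on $T$ reads $T\ge{\rm const}\cdot\log^{d+1}(T/\alpha)$, which follows from Eq.~(\ref{condb}) for large $C_\epsilon$.

(c) Let $f=s(t)\delta_{x_S}$ and $r=|x_S-p|_1$. By Eq.~(\ref{S}), $a_k=\hat s(z_k)h(z_k)$, where
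\[
\hat s(z)=\int s(t)e^{izt}dt,\qquad h(z)=z\,(H-z^2)^{-1}(p,x_S).
\]
The numbers $\hat s(z_k)$ do not depend on $x_S$, and they are nonzero for almost every $\gamma$. We have $|h(z)|\le1/|{\rm Im}\,z|$. The matrix $\|H\|-H$ has nonnegative entries, so keeping one shortest path in the Neumann series gives $|h(-i)|\ge(1+\|H\|)^{-r-1}$.

Fix discs $D'\Subset D$ that contain $-i$ and lie compactly in the lower half plane. By Jensen's formula, $h$ has at most $Cr$ zeros in $D$. Divide $h$ by the corresponding Blaschke factors of $D$. By Harnack's inequality, the quotient has modulus at least $e^{-Cr}$ on $D'$. Consequently $|h|\ge e^{-Cr\log r}$ on $D'$, except within a distance $r^{-d-2}$ of the zeros.

Since $g$ is Lipschitz on $D$, the values $1/\gamma=ig(z)$ that come from the excepted points have measure at most $Cr^{-d-1}$. This is summable over $x_S\in\mathbb Z^d$. The Borel--Cantelli lemma, applied to a sequence of discs $D'$ that exhausts the half plane, proves the claim. $\square$

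\medskip
In both geometries the recording time is polynomial in the size of the body or in the distance to the source. The tolerated noise is the amplitude $a$ of the weakest relevant mode, divided by a polynomial factor. In a localized medium that amplitude is itself exponentially small in $r$.

The same results allow one to image an object. Let $V$ be changed by a given amount on a finite set of sites, keeping $V\ge0$. A finite-rank perturbation creates no absolutely continuous spectrum, and the cyclicity theorem of Ref.~\cite{jl} still applies, so (S) survives almost surely. Condition (L) survives with $n+2$ in place of $n$. Indeed, Duhamel's formula writes the new wave as the old one plus waves launched from the object, with amplitudes that grow at most linearly in time.

Theorems 1 and 2 thus give the exact Green function with the object present. It includes all scattering between the object and the disorder, whereas Ref.~\cite{vt} needs an object within a mean free path of the receivers. The effect of the damper can be removed afterwards. The undamped response $G_0$ is the unique solution of the Volterra equation
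\begin{equation}
G(x,p;t)=G_0(x,p;t)-\gamma\int_0^tG_0(x,p;t-s)\,G(p,p;s)\,ds .
\end{equation}

An infinite diffusive medium radiates, and the converse in Theorem 1 shows that the filter (\ref{c}) then fails. Uniqueness nevertheless survives for an explosive source such as that of Ref.~\cite{vt}. Let $\Psi_0=(0,f_0)$, with $f_0$ real and audible, and put $g_x(z)=\langle b_x,(L-z)^{-1}b\rangle$. The Laplace transforms of the records extend to real $\omega>\|L\|$. There the resolvent identity reads
\[
i\hat w=\langle b_x,(L-\omega)^{-1}\Psi_0\rangle-\gamma g_x\hat y .
\]
Both $g_x$ and the first term on the right are real. Taking imaginary parts gives
\begin{equation}\label{open}
g_x(\omega)=-\frac{{\rm Re}\,\hat w(\omega)}{\gamma\,{\rm Im}\,\hat y(\omega)} .
\end{equation}
The denominator equals $-\gamma S/(1+\gamma^2g^2)$ and has only isolated zeros. As $-ig_x$ is the Laplace transform of $G_0(x,p;\cdot)$, the two records determine $G_0(x,p;\cdot)$ in \emph{every} sample. This step uses analytic continuation from evanescent frequencies, and we claim no stability for it.

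Last, we translate Theorem 1 into time reversal. An impulse at $p$ is recorded by a one-channel mirror at $x_S$. By reciprocity, the record is $y(t)=G(p,x_S;t)$. The usual protocol re-emits $y(-t)$. Let the mirror emit $c(-t)$ instead, with $c$ from Eq.~(\ref{c}). The state at $t=0$ is then $\psi_c$, and Eq.~(\ref{Jnorm}) gives
\begin{equation}
\|\psi_c-b\|^2\le J_*\to0 .
\end{equation}
In the limit, \emph{all} the energy in the medium sits on the single site $p$, with no side lobes and no speckle background. Inverse filtering \cite{tanter} and absorption at the focus \cite{sink} are known to improve focusing. Here they make it perfect, with one channel and without any knowledge of the medium.

In conclusion, one unknown source and one damped receiver give the exact Green function of a closed or localized sample, with an error bound that is read off the data. Both the ensemble average and the fluctuations of Ref.~\cite{vt} disappear, and the localized media excluded there are covered. Three limitations remain. The medium must be lossless apart from the damper. The constant $C_\epsilon$ for infinite media is not explicit. For an infinite diffusive medium we have obtained only the uniqueness statement (\ref{open}), and stable retrieval from one source there still rests on statistical arguments.

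\end{document}
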